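# A short proof of the determinantal Sidorenko inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csikvári and Szegedy proved that, for every graph with $m$ edges and every $x\in[0,1)$, some correlation matrix has entry $x$ on every edge and determinant at least $(1-x^2)^m$. We construct such a matrix as a weighted average of the matrices already constructed for $G-e$ and $G/e$. The proof needs no determinant maximizer, no duality and no case distinction. It also shows that all off-diagonal entries can be taken in $[0,x]$.

## 1. The theorem and previous work

Let $G=(V,E)$ be a finite simple graph with $m$ edges. Let $\tau(G,x)$ be the largest determinant of a real positive definite $V\times V$ matrix $M$ with $M_{ii}=1$ for all $i\in V$ and $M_{ij}=x$ for all $ij\in E$. The main theorem of [CS] is the following.

**Theorem 1** (Csikvári and Szegedy [CS, Theorems 1.4 and 1.5]). *The inequality*
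$$\tau(G,x)\ge(1-x^2)^m$$
*holds for every graph $G$ when $0\le x<1$, and for every bipartite graph $G$ when $-1<x<1$.*

The simplest proof I know is the one in [CS]. (I could not search the literature for later proofs.) It has five steps.

1. The maximizing matrix exists, and its inverse vanishes on non-edges. Write $-y_e$ for the entry of the inverse at an edge $e$.
2. This inverse solves a dual optimization problem.
3. If $|y_e|\le x/(1-x^2)$, a perturbation of the dual solution gives $\tau(G,x)\ge(1-x^2)\tau(G-e,x)$.
4. If $y_e\ge x/(1-x^2)$, a different dual construction gives $\tau(G,x)\ge(1-x^2)\tau(G/e,x)$.
5. Some edge has $y_e\ge0$, so step 3 or step 4 applies, and induction finishes the proof.

A second argument in [CS], using large deviations on spheres, covers the graphs that satisfy Sidorenko's conjecture.

### What is new

Fix $x\in[0,1)$. Call a positive definite $V\times V$ matrix $M$ **good for $G$** if
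$$M_{ii}=1\quad(i\in V),\qquad M_{ij}=x\quad(ij\in E),\qquad 0\le M_{ij}\le x\quad(i\ne j).$$

**Theorem 2.** *Every graph with $m$ edges has a good matrix with determinant at least $(1-x^2)^m$.*

The condition $0\le M_{ij}\le x$ strengthens Theorem 1, and it is what makes the induction easy. At an edge $e$, a good matrix for $G-e$ has an entry at most $x$, while contracting $e$ corresponds to the entry $1$. Some average of the two therefore has entry exactly $x$. This one averaging step replaces all five steps above.

The stronger statement and the averaging construction are the contributions of this note. The idea of inducting by deletion and contraction comes from [CS]. The determinant estimate uses the classical concavity of the Schur complement, which also underlies the determinant inequalities of Bergström and Ky Fan. No result of [CS] is assumed.

## 2. Two textbook facts

Both facts are standard (see [HJ, Chapter 7]), and we include their proofs. Write $P[w]=w^{\mathsf T}Pw$. The empty matrix has determinant $1$.

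**Fact A (Schur complement).** *Let $P=\begin{pmatrix}K&L\\L^{\mathsf T}&N\end{pmatrix}$ be positive definite. Then $P'=N-L^{\mathsf T}K^{-1}L$ is positive definite, and*
$$P'[w]=\min_y P[y,w],\qquad \det P=\det K\cdot\det P'.$$

*Proof.* Completing the square gives $P[y,w]=K[y+K^{-1}Lw]+P'[w]$. The substitution $(y,w)\mapsto(y+K^{-1}Lw,\,w)$ has determinant $1$. ∎

**Fact B (log-concavity).** *Let $P,Q,R$ be positive definite and $0\le t\le1$. If $R[w]\ge(1-t)P[w]+tQ[w]$ for all $w$, then*
$$\det R\ge(\det P)^{1-t}(\det Q)^t.$$

*Proof.* A change of basis multiplies both sides by the same positive number, so assume $R=I$. Applying $\log\lambda\le\lambda-1$ to the eigenvalues of $P$ and $Q$ gives
$$(1-t)\log\det P+t\log\det Q\le\operatorname{tr}\big((1-t)P+tQ-I\big)\le0.\qquad∎$$

## 3. The proof

**Proof of Theorem 2.** We use induction on $m$. For $m=0$, take the identity matrix.

For $m\ge1$, pick any edge $e=uv$. Let $G/e$ be the simple graph obtained by merging $u$ and $v$, discarding the loop and any repeated edges. Write $\bar\imath$ for the image of a vertex $i$ in $G/e$. Both $G-e$ and $G/e$ have at most $m-1$ edges. By induction they have good matrices $A$ and $B$, respectively, each with determinant at least $(1-x^2)^{m-1}$.

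Put $z=A_{uv}$. Since $z\le x<1$, there is a $t\in[0,1)$ with $(1-t)z+t=x$. Define
$$\boxed{\,M_{ij}=(1-t)A_{ij}+tB_{\bar\imath\bar\jmath}\,}\qquad(i,j\in V).$$

*The matrix $M$ is good.* Its diagonal entries are $1$, and $M_{uv}=x$ by the choice of $t$. For any other pair of distinct vertices $i,j$ we have $\bar\imath\ne\bar\jmath$. So $A_{ij}$ and $B_{\bar\imath\bar\jmath}$ both lie in $[0,x]$, and both equal $x$ if $ij\in E$. The same then holds for their average $M_{ij}$.

Let $a,b$ denote the coordinates at $u,v$, and let $w$ be the vector of coordinates in $W=V\setminus\{u,v\}$. Then
$$M[a,b,w]=(1-t)\,A[a,b,w]+t\,B[a+b,w].\tag{1}$$
Since $t<1$, this shows that $M$ is positive definite.

*Its determinant is large enough.* Let $M',A',B'$ be the Schur complements indexed by $W$. They eliminate $u,v$ from $M$ and $A$, and the merged vertex from $B$. By Fact A,
$$\det M=(1-x^2)\det M',\qquad \det A=(1-z^2)\det A',\qquad \det B=\det B'.$$
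Minimizing (1) over $a,b$ gives $M'[w]\ge(1-t)A'[w]+tB'[w]$. Hence, by Fact B,
$$\det M\ \ge\ (1-x^2)\left(\frac{\det A}{1-z^2}\right)^{1-t}(\det B)^t\ \ge\ (1-x^2)^m.\qquad∎$$

**Proof of Theorem 1.** For $x\ge0$, use the matrix from Theorem 2. For $x<0$ and $G$ bipartite, we change signs as in [CS]. Let $M$ be the matrix from Theorem 2 for $|x|$. Let $D$ be diagonal, with entries $+1$ on one side of the bipartition and $-1$ on the other. Then $DMD$ is positive definite, has unit diagonal and entry $x$ on every edge, and has the same determinant as $M$. ∎

## 4. The entropy form

The main result of [CS] is also stated as an entropy inequality. For completeness, we give the standard deduction.

A nondegenerate Gaussian vector $X=(X_v)_{v\in V}$ is a Markov random field on $G$ exactly when its inverse covariance matrix vanishes at all pairs of distinct non-adjacent vertices [RH, Section 2.2]. Write $h$ for differential entropy.

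**Corollary 3** ([CS]). *Let $X$ be a nondegenerate Gaussian Markov random field on $G$ with the same correlation $x$ on every edge. If $x\ge0$ or $G$ is bipartite, then*
$$h(X)-\sum_{uv\in E}h(X_u,X_v)+\sum_{v\in V}(\deg v-1)\,h(X_v)\ge0.\tag{2}$$
*In particular, if the field is homogeneous, its entropy is at least $m$ times the edge entropy plus $|V|-2m$ times the point entropy.*

*Proof.* Rescaling a coordinate does not change the left side of (2), so assume that the covariance matrix $\Sigma$ has unit diagonal. A $k$-dimensional Gaussian vector with covariance $C$ has entropy $\frac k2\log(2\pi\mathrm e)+\frac12\log\det C$. The left side of (2) therefore equals
$$\tfrac12\log\det\Sigma-\tfrac m2\log(1-x^2).$$

Let $M$ be the matrix constructed for $x$ in the proof of Theorem 1. It suffices to show that $\det\Sigma\ge\det M$, which is Dempster's maximum-determinant property [D]. The matrix $M-\Sigma$ vanishes on the diagonal and on edges, while $\Sigma^{-1}$ vanishes everywhere else. The eigenvalues of $\Sigma^{-1}M$ are positive, because it is similar to $\Sigma^{-1/2}M\Sigma^{-1/2}$. So $\log\lambda\le\lambda-1$ gives
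$$\log\det M-\log\det\Sigma\le\operatorname{tr}\big(\Sigma^{-1}(M-\Sigma)\big)=0.\qquad∎$$

## 5. The maximizer need not be good

This example is not needed for the proof. It shows that Theorem 2 cannot be obtained just by taking the maximizing matrix of [CS].

Let $G=K_{2,15}$ and $x=\frac12$, and let $z$ be the entry between the two vertices of degree $15$. Eliminating these two vertices leaves a Schur complement whose diagonal entries equal $1-\frac{2x^2}{1+z}=\frac{1+2z}{2+2z}$. Its off-diagonal entries are constrained only by positive definiteness. By Hadamard's inequality (the determinant of a positive definite matrix is at most the product of its diagonal entries), the largest determinant for a given $z$ is
$$f(z)=(1-z^2)\left(\frac{1+2z}{2+2z}\right)^{15},\qquad -\tfrac12<z<1.$$
The derivative $f'(z)$ has the sign of
$$15(1-z)-2z(1+2z)=(3-4z)(5+z).$$
Thus the maximizer has $z=\frac34>x$ and is not good. Giving up optimality is what lets the induction keep all off-diagonal entries at most $x$, so that any edge can be used at every step.
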